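\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\aim}{aim}
\DeclareMathOperator{\mat}{mat}
\DeclareMathOperator{\indm}{indm}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title[Squarefree powers of edge ideals]{Squarefree powers of edge ideals of weakly chordal and very well-covered graphs}
\author{Claude}
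\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I(G)^{[k]}$ be the $k$th squarefree power of the edge ideal of a graph $G$, and let $\aim(G,k)$ be the $k$-admissible matching number of $G$. We prove that every nonzero $I(G)^{[k]}$ has regularity $\aim(G,k)+k$ when $G$ is weakly chordal or very well-covered. In particular, this settles the conjecture of Chau, Das, Roy and Saha on chordal graphs. We also give a sharp upper bound for arbitrary graphs, and we determine which squarefree powers have linear resolution in the two classes above.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite simple graph, and let $S$ be the polynomial ring over a field $\Bbbk$ whose variables are the vertices of $G$. The \emph{edge ideal} $I(G)\subset S$ is generated by the products $xy$ of adjacent vertices. Its Castelnuovo--Mumford regularity is at least $\indm(G)+1$, where $\indm(G)$ is the induced matching number. Equality is known for weakly chordal graphs \cite{W}, which include all chordal graphs, and for very well-covered graphs \cite{MMC}. For ordinary powers, a recent preprint \cite{DM} expresses $\reg(I(G)^k)$ through regularities of edge ideals of induced subgraphs.

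This article concerns the \emph{squarefree powers} $I(G)^{[k]}$, which were introduced in \cite{BHZ,EHHM}. The generators of $I(G)^{[k]}$ are the products of $k$ pairwise disjoint edges, so this ideal is nonzero precisely when $k$ is at most the matching number $\mat(G)$. The bound $\reg(I(G)^{[k]})\leq \mat(G)+k$ holds for all graphs \cite{SF2,HS}. Erey and Hibi \cite{EH} defined a finer invariant, the \emph{$k$-admissible matching number} $\aim(G,k)$, and proved that $\reg(I(G)^{[k]})\leq \aim(G,k)+k$ for forests. They conjectured that every forest satisfies
\begin{equation}\label{eq:formula}
\reg(I(G)^{[k]})=\aim(G,k)+k \qquad\text{for all } 1\leq k\leq \mat(G),
\end{equation}
and Crupi, Ficarra and Lax \cite{CFL} confirmed this.

Chau, Das, Roy and Saha \cite{CDRS} adapted the definition of $\aim(G,k)$ to graphs with cycles (Definition~\ref{def:aim}) and showed that the inequality $\geq$ in \eqref{eq:formula} always holds. They proved \eqref{eq:formula} for block graphs, proved the case $k=2$ for Cohen--Macaulay chordal graphs, and conjectured \eqref{eq:formula} for all chordal graphs. The formula is also known for Cameron--Walker graphs \cite{SF1} and for whiskered cycles \cite{DGS}. For a very well-covered graph with $c$ connected components it is known in the range $k>\mat(G)-c$; see \cite{GS}.

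Our first main result (Corollary~\ref{cor:classes}) proves the conjecture on chordal graphs, in a larger class:

\begin{theorem}\label{thm:A}
If $G$ is weakly chordal, then $\reg(I(G)^{[k]})=\aim(G,k)+k$ for all $1\leq k\leq \mat(G)$.
\end{theorem}

The same corollary covers two classes in which long induced cycles are allowed:

\begin{theorem}\label{thm:B}
Suppose that $G$ is very well-covered, or that $G$ becomes weakly chordal when all neighbors of leaves are deleted. Then $\reg(I(G)^{[k]})=\aim(G,k)+k$ for all $1\leq k\leq\mat(G)$.
\end{theorem}

Both statements are special cases of Theorem~\ref{thm:formula}. Some hypothesis is needed: \eqref{eq:formula} can fail for $k=2$ even if it holds for $k=1$ (Example~\ref{ex:C7}). Our second main result (Corollary~\ref{cor:all graphs}) limits this failure for every graph:

\begin{theorem}\label{thm:C}
Let $G$ be any graph, and let $X\subseteq V(G)$ be such that $G-X$ is weakly chordal. Then $\reg(I(G)^{[k]})\leq \aim(G-X,k)+|X|+k$ for all $1\leq k\leq\mat(G)$.
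\end{theorem}

The proofs rest on a deletion--contraction inequality (Theorem~\ref{thm:deletion contraction}). It compares $G$ with the graph obtained by deleting an edge, and with the graph obtained by contracting that edge and attaching a whisker to the new vertex. For $k=1$ this is a form of the familiar exact sequence for removing an edge from a graph; see for instance \cite{A}. The edges that we delete come from the two-pair elimination scheme for weakly chordal graphs \cite{HHM,SS}, which also underlies the case $k=1$ in \cite{W}.

As an application, we show that for the graphs in Theorems~\ref{thm:A} and~\ref{thm:B} the ideal $I(G)^{[k]}$ has linear resolution exactly when $\aim(G,k)=k$, and that this property passes to all higher squarefree powers. For forests, these two facts were proved in \cite{EH}.

\section{Preliminaries}

\subsection{Definitions and notations}
All graphs are finite and simple. We write $N_G(x)$ for the set of neighbors of a vertex $x$. A \emph{leaf} is a vertex with exactly one neighbor. For $U\subseteq V(G)$, we write $G[U]$ for the induced subgraph on $U$, and $G-U$ for the induced subgraph on $V(G)\setminus U$. For an edge $e$, the graph $G\setminus e$ has the same vertices as $G$ and all of its edges except $e$. The number of connected components of $G$ is $c(G)$.

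A graph is \emph{weakly chordal} if neither it nor its complement has an induced cycle of length at least five. Chordal graphs are weakly chordal, and so are induced subgraphs of weakly chordal graphs. A graph is \emph{very well-covered} if it has no isolated vertex and each of its maximal independent sets contains exactly half of the vertices.

For a graph $H$ and $X\subseteq V(H)$, let $W_X(H)$ be obtained from $H$ by attaching one new leaf to each vertex of $X$. The new edges are called \emph{whiskers}. The \emph{whisker graph} of $H$ is $W(H)=W_{V(H)}(H)$.

The set of vertices covered by a matching $M$ is $V(M)$. For $F\subseteq V(G)$ we put
\[\mu_G(F)=\mat(G[F]),\]
and we omit $G$ when it is clear. A vertex $v\in F$ is \emph{essential in $F$} if every maximum matching of $G[F]$ covers it, and \emph{inessential in $F$} otherwise. We will often use the following two observations without comment.

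\begin{remark}\label{rk:essential}
Let $F\subseteq V(G)$.
\begin{enumerate}
\item Let $y\notin F$. If some neighbor of $y$ is inessential in $F$, then $\mu(F\cup\{y\})=\mu(F)+1$. Otherwise $\mu(F\cup\{y\})=\mu(F)$.
\item If $F\subseteq F'$ and $\mu(F)=\mu(F')$, then every vertex inessential in $F$ is inessential in $F'$.
\end{enumerate}
\end{remark}

For $k\geq 0$ we set
\[\Delta_k(G)=\{F\subseteq V(G): \mu(F)<k\}.\]
For $k\geq1$ this is the simplicial complex with Stanley--Reisner ideal $I(G)^{[k]}$; it is called the $k$-matching-free complex in \cite{GS}. The family $\Delta_0(G)$ is empty.

\subsection{Background}
Two nonadjacent vertices of a graph form a \emph{two-pair} if every induced path between them has exactly two edges.

\begin{theorem}[\cite{HHM,SS}]\label{thm:two-pair}
A weakly chordal graph that is not complete has a two-pair. Joining the vertices of a two-pair by an edge gives a weakly chordal graph.
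\end{theorem}

\begin{corollary}\label{cor:good edge}
A weakly chordal graph $H$ with at least one edge has an edge $e$ such that $H\setminus e$ is weakly chordal and $e$ is not the middle edge of an induced path on four vertices.
\end{corollary}

\begin{proof}
Let $e=\{x,y\}$ be a two-pair of the complement of $H$. Then $H\setminus e$ is weakly chordal by Theorem~\ref{thm:two-pair}. If $x_1,x,y,y_1$ were an induced path in $H$, then $x,y_1,x_1,y$ would be an induced path with three edges in the complement.
\end{proof}

\begin{theorem}[\cite{Fav}; see also {\cite[Proposition~2.3]{CRT}}]\label{thm:vwc}
The vertices of a very well-covered graph $G$ can be labeled $x_1,\dots,x_n,y_1,\dots,y_n$ so that $\{y_1,\dots,y_n\}$ is independent, each $\{x_i,y_i\}$ is an edge, and $N_G(x_i)\subseteq N_G(x_j)$ whenever $x_j$ is adjacent to $y_i$.
\end{theorem}

We also use Berge's theorem: a matching $M$ that is not maximum has an \emph{augmenting path}, that is, a path whose ends are not covered by $M$ and whose edges lie alternately outside and inside $M$.

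We next fix notation for relative simplicial homology. A family $\cC$ of subsets of a finite ordered set is \emph{convex} if $F\subseteq F'\subseteq F''$ and $F,F''\in\cC$ imply $F'\in\cC$. Such a family is the difference of a simplicial complex and a subcomplex, so it has a chain complex over $\Bbbk$. In degree $s$ this complex has as a basis the members of cardinality $s$, and its differential is the simplicial boundary with all terms outside $\cC$ omitted. We denote its homology by $H_s(\cC)$. Thus $H_s(\Delta)=\widetilde H_{s-1}(\Delta;\Bbbk)$ for a simplicial complex $\Delta$. If all members of $\cC$ contain a fixed set of $t$ elements, then removing this set from every member lowers the homological degree by $t$.

We say that $\cB\subseteq\cC$ is \emph{lower in} $\cC$ if every member of $\cC$ contained in a member of $\cB$ belongs to $\cB$. In this case $\cB$ and $\cC\setminus\cB$ are convex, and there is an exact sequence
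\begin{equation}\label{eq:les}
H_{s+1}(\cC\setminus\cB)\to H_s(\cB)\to H_s(\cC)\to H_s(\cC\setminus\cB)\to H_{s-1}(\cB).
\end{equation}
If both $\cB$ and $\cC\setminus\cB$ are lower in $\cC$, then $H_s(\cC)=H_s(\cB)\oplus H_s(\cC\setminus\cB)$.

\begin{lemma}\label{lem:pairing}
Let $\cC$ be a convex family and let $v$ be an element of the ground set.
\begin{enumerate}
\item If $F\cup\{v\}\in\cC$ for all $F\in\cC$, then $H_s(\cC)\cong H_s(\{F\in\cC: F\setminus\{v\}\notin\cC\})$.
\item If $F\setminus\{v\}\in\cC$ for all $F\in\cC$, then $H_s(\cC)\cong H_s(\{F\in\cC: F\cup\{v\}\notin\cC\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cB$ consist of the sets $F$ for which both $F\setminus\{v\}$ and $F\cup\{v\}$ lie in $\cC$. By convexity, $\cC\setminus\cB$ is lower in $\cC$ in case (1), and $\cB$ is lower in $\cC$ in case (2). The chain complex of $\cB$ is the mapping cone of an identity map, so it is exact. Now apply \eqref{eq:les}.
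\end{proof}

\begin{notation}
We put $h_s(G,k)=\dim_\Bbbk H_s(\Delta_k(G))$ and, for $k\geq1$,
\[\lambda(G,k)=\max\{s: h_s(G[Z],k)\neq0 \text{ for some } Z\subseteq V(G)\}.\]
\end{notation}

Hochster's formula \cite[Corollary~5.12]{MS} gives
\begin{equation}\label{eq:hochster}
\reg(I(G)^{[k]})=\lambda(G,k)+1\qquad\text{for } 1\leq k\leq\mat(G).
\end{equation}
Clearly $\lambda(H,k)\leq\lambda(G,k)$ for an induced subgraph $H$ of $G$. If $G$ has an isolated vertex, then $\Delta_k(G)$ is a cone and all $h_s(G,k)$ vanish. Hence deleting an isolated vertex does not change $\lambda(G,k)$.

\section{$k$-admissible matchings}

This section recalls admissible matchings and the general lower bound that they give.

\begin{definition}\label{def:aim}
For a matching $M$ of $G$, let $d_G(M)=|M|-c(G[V(M)])$. For $k\geq1$, the matching $M$ is \emph{$k$-admissible} if $d_G(M)\leq k-1$. The \emph{$k$-admissible matching number} $\aim(G,k)$ is the largest size of a $k$-admissible matching of $G$.
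\end{definition}

This is a restatement of the definition in \cite{CDRS}. The original definition in \cite{EH} also requires $G[V(M)]$ to be a forest, so the two agree when $G$ is a forest. We have $\aim(G,1)=\indm(G)$, and $\aim(G,k)\geq k$ if $k\leq\mat(G)$. Passing to an induced subgraph cannot increase $\aim(G,k)$.

\begin{lemma}\label{lem:aim}
Let $M$ be a matching of $G$.
\begin{enumerate}
\item If $M'\subseteq M$, then $d_G(M')\leq d_G(M)$.
\item Let $x$ be a leaf with neighbor $y$, and let $\{y,v\}\in M$. Replacing $\{y,v\}$ by $\{x,y\}$ does not increase $d_G(M)$.
\item For all $k\geq1$ we have $\aim(G,k)\leq\aim(G,k+1)\leq\aim(G,k)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Removing one edge from $M$ destroys at most one component of $G[V(M)]$, which gives (1). In (2) no component is destroyed and no two are joined. The first inequality in (3) is clear. For the second, let $M$ be $(k+1)$-admissible but not $k$-admissible. Some component of $G[V(M)]$ contains two edges of $M$. Removing one of them destroys no component, so it leaves a $k$-admissible matching.
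\end{proof}

The next result is due to Chau, Das, Roy and Saha \cite{CDRS}. We include a short proof.

\begin{proposition}\label{prop:lower}
For every graph $G$ and $1\leq k\leq\mat(G)$, we have $\reg(I(G)^{[k]})\geq\aim(G,k)+k$.
\end{proposition}

\begin{proof}
Let $M$ be a $k$-admissible matching of size $m=\aim(G,k)$. Put $H=G[V(M)]$ and $r=m-k+1$, so that $1\leq r\leq c(H)$. Partition $V(H)$ into nonempty sets $B_1,\dots,B_r$, each a union of components. The join of the boundaries of the simplices on $B_1,\dots,B_r$ is a sphere. Each of its facets $F$ omits exactly one vertex from every $B_i$. Hence $|F|=2m-r=m+k-1$ and $\mu(F)=m-r=k-1$, and adding any vertex of $H$ to $F$ raises $\mu$ to $k$. So the facets of the sphere are facets of $\Delta_k(H)$, and its fundamental cycle is not a boundary. Thus $h_{m+k-1}(H,k)\neq0$, and \eqref{eq:hochster} applies.
\end{proof}

\section{Deleting and adding edges}

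In this section we prove three inequalities for the numbers $h_s(G,k)$. They hold for all graphs. The following families appear in each proof.

\begin{notation}
For $k\geq1$ and $P\subseteq V(G)$, we set
\begin{align*}
\cM_k(G)&=\Delta_k(G)\setminus\Delta_{k-1}(G)=\{U\subseteq V(G):\mu(U)=k-1\},\\
\cE_k(G,P)&=\{U\in\cM_k(G):\text{every vertex of } P\cap U \text{ is essential in } U\},\\
\cA_k(G,P)&=\cM_k(G)\setminus\cE_k(G,P).
\end{align*}
For $k=0$ these families are empty.
\end{notation}

By Remark~\ref{rk:essential}, the family $\cE_k(G,P)$ is lower in $\cM_k(G)$, so all three families are convex. By \eqref{eq:les},
\begin{equation}\label{eq:level}
\dim_\Bbbk H_s(\cM_k(G))\leq h_s(G,k)+h_{s-1}(G,k-1).
\end{equation}

\begin{lemma}\label{lem:vertex}
Let $x$ be a vertex of $G$.
\begin{enumerate}
\item We have $H_s(\Delta_k(G))\cong H_s\bigl(\cA_k(G-\{x\},N_G(x))\bigr)$.
\item If $x$ is a leaf with neighbor $y$, then
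\[H_s(\Delta_k(G))\cong H_{s-1}\bigl(\cE_k(G-\{x,y\},N_G(y)\setminus\{x\})\bigr).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:pairing}(2) to $\Delta_k(G)$ with $v=x$. The sets that remain are those $F$ with $x\notin F$, $\mu(F)=k-1$ and $\mu(F\cup\{x\})=k$. This gives (1). If $x$ is a leaf, these are the sets $F=U\cup\{y\}$ with $U\subseteq V(G)\setminus\{x,y\}$ and $\mu(U)=\mu(U\cup\{y\})=k-1$. This gives (2).
\end{proof}

\begin{lemma}\label{lem:missing leaf}
Let $x$ be a leaf of $G$ with neighbor $y$, and put $G_0=G-\{x,y\}$. For $k\geq1$,
\[h_s(G-\{x\},k)\leq h_s(G,k)+h_s(G_0,k)+h_{s-1}(G_0,k-1).\]
\end{lemma}

\begin{proof}
Let $\Lambda$ be the link of $x$ in $\Delta_k(G)$. From \eqref{eq:les} we get the exact sequence
\[H_s(\Lambda)\to H_s(\Delta_k(G-\{x\}))\to H_s(\Delta_k(G)).\]
For $U\subseteq V(G_0)$ we have $\mu(U\cup\{x\})=\mu(U)$ and $\mu(U\cup\{x,y\})=\mu(U)+1$. So Lemma~\ref{lem:pairing}(2) with $v=y$ gives $H_s(\Lambda)\cong H_s(\cM_k(G_0))$. Now use \eqref{eq:level}.
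\end{proof}

\begin{definition}\label{def:contraction}
Let $e=\{x,y\}$ be an edge of $G$. Let $P=(N_G(x)\cup N_G(y))\setminus e$, and let $J$ be the set of vertices of $P$ with no neighbor outside $e$. The \emph{whiskered contraction} $G_e$ is obtained from $G-J$ by deleting all edges at $x$ other than $e$, and joining $y$ to every vertex of $P\setminus J$.
\end{definition}

Thus $x$ is a leaf of $G_e$. Exchanging the roles of $x$ and $y$ gives an isomorphic graph.

\begin{lemma}\label{lem:aim contraction}
For every edge $e$ of $G$ and every $k\geq1$, we have $\aim(G_e,k)\leq\aim(G,k)$.
\end{lemma}

\begin{proof}
Let $M$ be a $k$-admissible matching of $G_e$ of maximum size. By Lemma~\ref{lem:aim}(2), we may assume that $e\in M$ or that $M$ covers neither $x$ nor $y$. Then $M$ is a matching of $G$. The graphs $G[V(M)]$ and $G_e[V(M)]$ are equal, or become equal when $e$ is contracted. Hence $d_G(M)=d_{G_e}(M)$.
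\end{proof}

\begin{theorem}\label{thm:deletion contraction}
For every edge $e$ of $G$, every $k\geq1$ and every $s$,
\[h_s(G,k)\leq h_s(G\setminus e,k)+h_s(G_e,k).\]
Consequently, $\lambda(G,k)\leq\max\{\lambda(G\setminus e,k),\lambda(G_e,k)\}$.
\end{theorem}

\begin{proof}
We keep the notation of Definition~\ref{def:contraction}. The complex $\Delta_k(G)$ is contained in $\Delta_k(G\setminus e)$. Their difference consists of the sets $U\cup e$, where $U$ ranges over
\[\cC=\{U\subseteq V(G)\setminus e:\ \mu_G(U)=\mu_{G\setminus e}(U\cup e)=k-1\}.\]
So \eqref{eq:les} gives the exact sequence
\[H_{s-1}(\cC)\to H_s(\Delta_k(G))\to H_s(\Delta_k(G\setminus e)).\]
Put $\cE=\cE_k(G-\{x,y\},P)$. A vertex of $J$ is isolated in $G-\{x,y\}$, so it lies in no member of $\cE$. Therefore $\cE=\cE_k(G_e-\{x,y\},P\setminus J)$, and Lemma~\ref{lem:vertex}(2) gives
\[H_{s-1}(\cE)\cong H_s(\Delta_k(G_e)).\]
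It remains to show that $H_{s-1}(\cC)$ is a direct summand of $H_{s-1}(\cE)$.

We have $\cC\subseteq\cE$ by Remark~\ref{rk:essential}(1), and $\cC$ is lower in $\cE$ because $\mu_{G\setminus e}$ is monotone. To see that $\cE\setminus\cC$ is also lower, let $U\subseteq U'$ with $U\in\cC$ and $U'\in\cE$. We must show that $U'\in\cC$. Choose a matching $M$ of $G[U]$ of size $k-1$. If $U'\notin\cC$, then $M$ has an augmenting path $Q$ in $(G\setminus e)[U'\cup e]$. All interior vertices of $Q$ are covered by $M$, so they lie in $U$. There are three possibilities for the ends of $Q$.
\begin{enumerate}
\item Both ends lie in $U'$. Then $\mu_G(U')\geq k$, contrary to $U'\in\cE$.
\item The ends are $x$ and $y$. Then $\mu_{G\setminus e}(U\cup e)\geq k$, contrary to $U\in\cC$.
\item Exactly one end lies in $e$, say $x$. Augmenting $M$ along $Q$ gives a matching of size $k$ that misses $y$ and contains an edge $\{x,p\}$ with $p\in P\cap U'$. Removing this edge shows that $p$ is inessential in $U'$, contrary to $U'\in\cE$.
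\end{enumerate}
This proves the first assertion.

For the second, let $Z\subseteq V(G)$. If $e\not\subseteq Z$, then $G[Z]$ is an induced subgraph of $G\setminus e$. If $e\subseteq Z$, then $G[Z]\setminus e$ and $(G[Z])_e$ are induced subgraphs of $G\setminus e$ and $G_e$ respectively, and we apply the first assertion to $G[Z]$.
\end{proof}

The last inequality of this section goes in the opposite direction: certain edges can be added without losing homology.

\begin{proposition}\label{prop:adding}
Let $x$ be a vertex of $G$. Let $D\subseteq V(G)\setminus\{x\}$ be such that $N_G(x)\subseteq N_G(u)$ for all $u\in D$, and let $G^+$ be obtained by joining $x$ to every vertex of $D$. Then $h_s(G,k)\leq h_s(G^+,k)$ and $\lambda(G,k)\leq\lambda(G^+,k)$ for all $k\geq1$ and all $s$.
\end{proposition}

\begin{proof}
Put $N=N_G(x)$, $\cA=\cA_k(G-\{x\},N)$ and $\cA^+=\cA_k(G-\{x\},N\cup D)$. By Lemma~\ref{lem:vertex}(1), the first inequality follows once we know that $\cA$ and $\cA^+\setminus\cA$ are both lower in $\cA^+$. For $\cA^+\setminus\cA$ this is Remark~\ref{rk:essential}(2).

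Suppose that $U\subseteq U'$ with $U\in\cA^+\setminus\cA$ and $U'\in\cA$. Then $G[U]$ has a maximum matching $M$ that misses some $u\in D\cap U$, and $G[U']$ has a maximum matching $M'$ that misses some $p\in N\cap U'$. Both have size $k-1$. Since $\{p,u\}$ is an edge, no maximum matching of $G[U']$ misses both $p$ and $u$. In particular, $M$ covers $p$.

The component of the symmetric difference of $M$ and $M'$ that contains $p$ is therefore a path starting at $p$ with an edge of $M$. It has even length because $M'$ is maximum, so it ends at a vertex $q$ not covered by $M$. Switching $M$ along this path gives a matching of size $k-1$ with vertex set $(V(M)\setminus\{p\})\cup\{q\}$. This matching misses $p$, so it covers $u$, and hence $q=u$. It thus lies in $G[U]$ and shows that $p$ is inessential in $U$. This contradicts $U\notin\cA$. So $\cA$ is lower in $\cA^+$.

The second inequality follows because the hypothesis passes to induced subgraphs containing $x$, while $G[Z]=G^+[Z]$ if $x\notin Z$.
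\end{proof}

\section{Upper bounds for squarefree powers of edge ideals}

Each use of Theorem~\ref{thm:deletion contraction} creates a whisker, so our induction will end at whisker graphs. We treat these first.

\subsection{Whisker graphs}

\begin{lemma}\label{lem:components}
Let $H$ be any graph. If $h_s(W(H),k)\neq0$, then $s\leq 2k-2+c(H)$.
\end{lemma}

\begin{proof}
We use induction on $|V(H)|+|E(H)|$, for all $k$ at once. Note that $h_s(W(H),k)\neq 0$ forces $k\geq1$. If $H$ has no vertices, then $s=0$ and there is nothing to prove. Otherwise put $G=W(H)$. One of the following cases occurs.

\textbf{Case 1:} Some edge $e$ of $H$ lies on a cycle. Then $G\setminus e=W(H\setminus e)$ and $G_e\cong W(H/e)$, where $H/e$ is the simple graph obtained by contracting $e$. Both $H\setminus e$ and $H/e$ have $c(H)$ components. The claim follows from Theorem~\ref{thm:deletion contraction} and induction.

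\textbf{Case 2:} $H$ has an isolated vertex $y$. Put $G_0=W(H-\{y\})$. Lemma~\ref{lem:vertex}(2), applied to the whisker at $y$, gives $H_{s-1}(\cM_k(G_0))\neq0$. By \eqref{eq:level}, we have $h_{s-1}(G_0,k)\neq0$ or $h_{s-2}(G_0,k-1)\neq0$. Since $c(H-\{y\})=c(H)-1$, induction gives the claim in both situations.

\textbf{Case 3:} $H$ has a leaf $y$, with neighbor $p$. Put $G_0=W(H-\{y\})$, and let $\{p,p'\}$ be the whisker at $p$. By Lemma~\ref{lem:vertex}(2),
\[H_s(\Delta_k(G))\cong H_{s-1}(\cE),\qquad\text{where }\cE=\cE_k(G_0,\{p\}).\]
If $F\in\cE$, then $p$ is absent from $F$ or essential in $F$, and so $F\cup\{p'\}\in\cE$. We may thus apply Lemma~\ref{lem:pairing}(1) with $v=p'$. A set $F\in\cE$ with $F\setminus\{p'\}\notin\cE$ must contain both $p$ and $p'$. Write such a set as $U\cup\{p,p'\}$ with $p,p'\notin U$. We have $U\cup\{p,p'\}\in\cE$ exactly when $\mu(U)=k-2$. Given this, $U\cup\{p\}\notin\cE$ exactly when $\mu(U\cup\{p\})=k-2$. Therefore
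\[H_{s-1}(\cE)\cong H_{s-3}\bigl(\cE_{k-1}(G_0-\{p,p'\},N_{G_0}(p)\setminus\{p'\})\bigr)\cong H_{s-2}(\Delta_{k-1}(G_0)),\]
where the last step is again Lemma~\ref{lem:vertex}(2). As $c(H-\{y\})=c(H)$, induction gives $s-2\leq 2k-4+c(H)$.
\end{proof}

\begin{proposition}\label{prop:whisker}
For every graph $H$ and every $k\geq1$,
\[\lambda(W(H),k)\leq\aim(W(H),k)+k-1.\]
\end{proposition}

\begin{proof}
An induced subgraph of $W(H)$ without isolated vertices has the form $W_X(H')$, where $H'$ is an induced subgraph of $H$. Since $\aim(W(H'),k)\leq\aim(W(H),k)$, it suffices to prove the following for all $H$, $X$ and $k$:
\[h_s(W_X(H),k)\neq0\quad\Longrightarrow\quad s\leq\aim(W(H),k)+k-1.\]
We use induction on $|V(H)\setminus X|$.

Suppose first that $X=V(H)$. Put $m=s-k+1$; we may assume $m\geq1$. A face of $\Delta_k(W(H))$ contains at most $k-1$ whiskers, so $s\leq|V(H)|+k-1$, that is, $m\leq|V(H)|$. Choose $m$ vertices of $H$ that meet $\min\{m,c(H)\}$ of its components. Their whiskers form a matching $M$ with
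\[d_{W(H)}(M)\leq\max\{0,\,m-c(H)\}\leq k-1,\]
by Lemma~\ref{lem:components}. Hence $m\leq\aim(W(H),k)$, as required.

Now let $y\in V(H)\setminus X$. Apply Lemma~\ref{lem:missing leaf} to $W_{X\cup\{y\}}(H)$ and the whisker at $y$. It shows that one of the numbers
\[h_s(W_{X\cup\{y\}}(H),k),\qquad h_s(W_X(H-\{y\}),k),\qquad h_{s-1}(W_X(H-\{y\}),k-1)\]
is nonzero. The induction hypothesis applies to each of them. The first two give the claim at once. The third forces $k\geq2$ and gives $s-1\leq\aim(W(H),k-1)+k-2$, which suffices by Lemma~\ref{lem:aim}(3).
\end{proof}

\subsection{Arbitrary graphs}

\begin{theorem}\label{thm:upper}
Let $H$ be a graph, and let $X\subseteq V(H)$ be such that $H-X$ is weakly chordal. Then $G=W_X(H)$ satisfies $\lambda(G,k)\leq\aim(G,k)+k-1$ for all $k\geq1$.
\end{theorem}

\begin{proof}
Put $Y=V(H)\setminus X$. We use induction on the pair $(|Y|,|E(G)|)$, ordered lexicographically. If $Y=\emptyset$, the statement is Proposition~\ref{prop:whisker}. If a vertex of $Y$ is isolated in $G$, we delete it and apply induction. Otherwise we choose an edge $e=\{x,y\}$ of $H$ as follows.

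\textbf{Case 1:} $H[Y]$ has an edge. Let $e$ be an edge of $H[Y]$ given by Corollary~\ref{cor:good edge}.

\textbf{Case 2:} $Y$ is independent. Let $x\in Y$, and let $y\in X$ be a neighbor of $x$.

We check that the induction hypothesis applies to $G\setminus e$ and to $G_e$. In both cases $G\setminus e=W_X(H\setminus e)$, the graph $(H\setminus e)-X$ is weakly chordal, the set $Y$ is unchanged, and there is one edge fewer. For $G_e$, let $J$ be as in Definition~\ref{def:contraction}. Every vertex of $X\setminus\{y\}$ survives in $G_e$ together with its whisker. We regard $e$ as the whisker at $y$; in Case 2 the old leaf at $y$ belongs to $J$ and has been removed. So $G_e=W_{X\cup\{y\}}(H')$ for a graph $H'$ with
\[H'-(X\cup\{y\})=H[Y\setminus(e\cup J)].\]
This graph is weakly chordal and has fewer than $|Y|$ vertices.

Theorem~\ref{thm:deletion contraction} now gives
\[\lambda(G,k)\leq\max\{\aim(G\setminus e,k),\aim(G_e,k)\}+k-1.\]
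By Lemma~\ref{lem:aim contraction}, it remains to prove that $\aim(G\setminus e,k)\leq\aim(G,k)$.

Let $M$ be a $k$-admissible matching of $G\setminus e$ of maximum size. By repeated use of Lemma~\ref{lem:aim}(2), we may assume that each edge of $M$ is a whisker or has both ends in $Y$. We claim that $d_G(M)=d_{G\setminus e}(M)$. This is clear if $M$ misses $x$ or $y$, and in Case 2 it misses $x$. So suppose that we are in Case 1 and that $\{x,x_1\},\{y,y_1\}\in M$. Then $x_1,y_1\in Y$, and the path $x_1,x,y,y_1$ is not induced, by the choice of $e$. Hence one of $\{x_1,y\}$, $\{x,y_1\}$ and $\{x_1,y_1\}$ is an edge. It follows that $x$ and $y$ already lie in the same component of $(G\setminus e)[V(M)]$, which proves the claim. Thus $M$ is $k$-admissible in $G$.
\end{proof}

\begin{corollary}\label{cor:all graphs}
Let $G$ be any graph, and let $X\subseteq V(G)$ be such that $G-X$ is weakly chordal. For all $1\leq k\leq\mat(G)$,
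\[\reg(I(G)^{[k]})\leq\aim(W_X(G),k)+k\leq\aim(G-X,k)+|X|+k.\]
\end{corollary}

\begin{proof}
Since $G$ is an induced subgraph of $W_X(G)$, the first inequality follows from Theorem~\ref{thm:upper} and \eqref{eq:hochster}. A $k$-admissible matching of $W_X(G)$ has at most $|X|$ edges that meet $X$. By Lemma~\ref{lem:aim}(1), its other edges form a $k$-admissible matching of $G-X$.
\end{proof}

For instance, if $G$ has only one cycle, then $\reg(I(G)^{[k]})-\aim(G,k)-k$ is $0$ or $1$. The next example shows that the value $1$ occurs and that the term $|X|$ is needed.

\begin{example}\label{ex:C7}
Let $G$ be the cycle on $\mathbb{Z}/7\mathbb{Z}$, and let $k=2$. Every matching of size three induces a connected subgraph, so $\aim(G,2)=2$. The upper Koszul complex of $I(G)^{[2]}$ in multidegree $(1,\dots,1)$ has as facets the complements of the supports of the generators. These are the $14$ triples $\{i,i+1,i+2\}$ and $\{i,i+1,i+4\}$. The complex is connected and has $7$ vertices and $21$ edges. Its Euler characteristic is $0$, so its first homology is nonzero. By \cite[Theorem~1.34]{MS}, we get $b_{2,7}(I(G)^{[2]})\neq0$. Together with Corollary~\ref{cor:all graphs} for a single vertex $X$, this yields
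\[\reg(I(G)^{[2]})=5=\aim(G,2)+3.\]
(The regularity of squarefree powers of all cycles is computed in \cite{DRS}.) On the other hand, $\reg(I(G))=3=\indm(G)+1$ by \cite{J}. So the condition $\reg(I(G))=\indm(G)+1$, considered in \cite[Question~6.1]{CDRS}, does not by itself imply \eqref{eq:formula}.

The bound is also attained for every value of $|X|$. Let $G$ be a disjoint union of $m$ pentagons, and let $X$ contain one vertex of each. Then $\reg(I(G))=2m+1=\aim(G-X,1)+|X|+1$.
\end{example}

\section{Exact formulas and linear resolutions}

In this section we give a condition under which the whiskers added in Corollary~\ref{cor:all graphs} can be replaced by edges of $G$ itself. The upper and lower bounds then agree.

\begin{definition}
A set $X\subseteq V(G)$ is \emph{anchored} if one can choose for each $x\in X$ a neighbor $x'\notin X$, with different $x'$ for different $x$, so that
\[N_G(x')\subseteq\{u\in X: N_G(x)\subseteq N_G(u)\}.\]
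\end{definition}

The displayed condition holds, for example, if $x'$ is a leaf.

\begin{theorem}\label{thm:formula}
Suppose that $G$ has an anchored set $X$ such that $G-X$ is weakly chordal. Then $\reg(I(G)^{[k]})=\aim(G,k)+k$ for all $1\leq k\leq\mat(G)$.
\end{theorem}

\begin{proof}
Let $G^+$ be obtained from $G$ by joining any two distinct vertices $x,u\in X$ with $N_G(x)\subseteq N_G(u)$. Put $\widehat G=W_X(G^+)$. We will prove that
\begin{equation}\label{eq:chain}
\lambda(G,k)\leq\lambda(G^+,k)\leq\aim(\widehat G,k)+k-1\leq\aim(G,k)+k-1.
\end{equation}
The theorem then follows from \eqref{eq:hochster} and Proposition~\ref{prop:lower}. The middle inequality is a consequence of Theorem~\ref{thm:upper}, since $G^+-X=G-X$.

For the first inequality, list $X$ as $x_1,\dots,x_n$ in order of weakly decreasing degree in $G$, and put
\[D_i=\{x_l: l<i \text{ and } N_G(x_i)\subseteq N_G(x_l)\}.\]
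We obtain $G^+$ from $G$ by joining $x_i$ to all of $D_i$ for $i=n,n-1,\dots,1$ in turn. Just before step $i$, the neighbors of $x_i$ are the vertices of $N_G(x_i)$ and the vertices $x_m$ with $m>i$ and $N_G(x_m)\subseteq N_G(x_i)$. Every $x_l\in D_i$ is adjacent to all of these: to the former in $G$, and to the latter because $x_l\in D_m$. So Proposition~\ref{prop:adding} applies at each step.

For the last inequality, let $M$ be a $k$-admissible matching of $\widehat G$ of maximum size. By Lemma~\ref{lem:aim}(2), we may assume that $M$ consists of a matching $M_0$ of $G-X$ and of the whiskers at a set $T\subseteq X$. Each $x'$ is isolated in $G-X$, so it is not covered by $M_0$. Hence
\[M'=M_0\cup\{\{x,x'\}:x\in T\}\]
is a matching of $G$ with $|M'|=|M|$. Consider the map $V(M')\to V(M)$ that sends $x'$ to $x$ for $x\in T$ and fixes all other vertices. If $x\in T$ and $u\in V(M')$ is adjacent to $x'$, then $u\in T$ and $N_G(x)\subseteq N_G(u)$. So $u=x$, or $u$ is adjacent to $x$ in $G^+$. The map therefore sends each component of $G[V(M')]$ into one component of $\widehat G[V(M)]$. Its image meets every component, so $d_G(M')\leq d_{\widehat G}(M)\leq k-1$. This proves \eqref{eq:chain}.
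\end{proof}

\begin{corollary}\label{cor:classes}
Formula \eqref{eq:formula} holds, over every field, in each of the following cases:
\begin{enumerate}
\item $G$ is weakly chordal;
\item $G-L$ is weakly chordal, where $L$ is the set of neighbors of leaves of $G$;
\item $G$ is very well-covered.
\end{enumerate}
\end{corollary}

\begin{proof}
We apply Theorem~\ref{thm:formula}. In (1), take $X=\emptyset$. In (2), obtain $X$ from $L$ by omitting one vertex of each component that is a single edge, and let $x'$ be a leaf adjacent to $x$. Then $G-X$ differs from $G-L$ only by isolated vertices. In (3), use the labeling of Theorem~\ref{thm:vwc} and take $X=\{x_1,\dots,x_n\}$ and $x_i'=y_i$. Then $G-X$ has no edges.
\end{proof}

\begin{example}
Let $H$ be any graph on $n$ vertices. By Lemma~\ref{lem:aim}(2), the number $\aim(W(H),k)$ is attained by a set of whiskers. Hence, for $1\leq k\leq n$,
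\[\reg(I(W(H))^{[k]})=k+\max\{|T|: T\subseteq V(H),\ |T|-c(H[T])\leq k-1\}.\]
If $H$ is a cycle and $k<n$, the right-hand side equals $2k+\lfloor (n-k-1)/2\rfloor$. This value was conjectured in \cite{DRS} and established in \cite{DGS}.
\end{example}

\begin{remark}
Theorem~\ref{thm:A} is best possible in the following sense. For $n\geq5$, the complement of the $n$-cycle has induced matching number one, but its edge ideal has no linear resolution by Fr\"oberg's theorem \cite{Fr}. So \eqref{eq:formula} fails for this graph. The pentagon is its own complement, and every longer cycle contracts to a pentagon. Thus, if \eqref{eq:formula} holds on a class of graphs that is closed under taking induced subgraphs and contracting edges, then every graph in that class is weakly chordal.
\end{remark}

The ideal $I(G)^{[k]}$ is generated in degree $2k$, so it has linear resolution if and only if its regularity is $2k$. We can therefore extend the classification obtained for forests in \cite{EH}.

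\begin{theorem}\label{thm:linear}
Let $G$ be as in Theorem~\ref{thm:formula}, and let $1\leq k\leq\mat(G)$. The following are equivalent:
\begin{enumerate}
\item $I(G)^{[k]}$ has linear resolution;
\item $\aim(G,k)=k$;
\item $G[V(M)]$ is connected for every matching $M$ of size $k+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:formula} shows that (1) and (2) are equivalent. By Lemma~\ref{lem:aim}(1), we have $\aim(G,k)>k$ if and only if some matching $M$ of size $k+1$ is $k$-admissible. For a matching of this size, being $k$-admissible means that $c(G[V(M)])\geq2$.
\end{proof}

\begin{corollary}
Let $G$ be as in Theorem~\ref{thm:formula}, and let $1\leq k<\mat(G)$. Then
\[\reg(I(G)^{[k]})+1\leq\reg(I(G)^{[k+1]})\leq\reg(I(G)^{[k]})+2.\]
In particular, linearity of the resolution of $I(G)^{[k]}$ implies that of $I(G)^{[k+1]}$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:formula} with Lemma~\ref{lem:aim}(3).
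\end{proof}

\end{document}
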